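# A short proof of the planar bi-Lipschitz extension theorem, with linear bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daneri and Pratelli proved that an $L$-bi-Lipschitz map from the boundary of a square into the plane has a $CL^4$-bi-Lipschitz extension to the square, piecewise affine if the boundary map is. We give a short proof with the bound $160000\,L$, for both piecewise affine and smooth extensions. The main estimates come from one residue computation and from the minimum modulus principle together with Koebe's distortion theorem.

## 1. Introduction

Let $Q=[-\frac12,\frac12]^2\subset\mathbb R^2=\mathbb C$. A map $u$ is *$L$-bi-Lipschitz* if $|p-q|/L\le|u(p)-u(q)|\le L|p-q|$ for all $p,q$. "Piecewise affine" always means with finitely many pieces.

**Theorem 1.** *Every $L$-bi-Lipschitz map $u:\partial Q\to\mathbb R^2$ has a $160000\,L$-bi-Lipschitz extension $v:Q\to\mathbb R^2$. The extension can be chosen with any one of the following properties:*

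- **(a)** *$v$ is a $C^\infty$ diffeomorphism on the interior of $Q$;*
- **(b)** *$v$ is piecewise affine, provided that $u$ is;*
- **(c)** *$v$ is affine on each triangle of a locally finite triangulation of the interior of $Q$.*

We deduce this from a theorem on the unit disc $\mathbb D$. Let $d$ denote arc-length distance on $\mathbb T=\partial\mathbb D$.

**Theorem 2.** *Let $0<\ell\le\Lambda$, and let $f:\mathbb T\to\mathbb C$ satisfy*
$$\ell\, d(p,q)\le|f(p)-f(q)|\le\Lambda\, d(p,q).$$
*Let $\Omega$ be the bounded domain with boundary $f(\mathbb T)$. Then $f^{-1}$ extends to a homeomorphism $g:\overline\Omega\to\overline{\mathbb D}$, of class $C^\infty$ in $\Omega$, such that*
$$\frac{|w-w'|}{30\Lambda}\le|g(w)-g(w')|\le\frac{2600}{\ell}\,|w-w'|.$$

### Previous results

Tukia [T1] proved that a bi-Lipschitz extension exists, with a non-explicit constant depending only on $L$.

Daneri and Pratelli [DP, Theorems A and B] obtained explicit bounds by a long geometric construction. For piecewise affine $u$ they found a piecewise affine extension with constant $CL^4$ and a smooth one with constant $70C^{7/3}L^{28/3}$. For general $u$ their constant is $81CL^4$. Here $C=636000$, as in their 2011 preprint. Theorem 1 contains all three statements, including the numerical constants.

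Kovalev obtained linear bounds for the line [K1], for centrally symmetric maps of the circle [K2], and then for all maps of the circle [K3]. If $f:\mathbb T\to\mathbb C$ has lower and upper Euclidean Lipschitz bounds $\ell$ and $L$, his extension to the disc has bounds $10^{-14}\ell$ and $2\cdot10^{14}L$. He also extends $f$ to the exterior, which we do not consider. His is the simplest earlier quantitative proof known to me. It does not produce piecewise affine extensions.

### What is new

Like Tukia [T2] and Kovalev, we correct the boundary values of a Riemann map by an averaging extension of Beurling–Ahlfors type [BA]. The periodic lift and the passage from derivative bounds to global bounds follow [K2, K3]. Averages of the form (3) below, with a Gaussian kernel, appear in [FKP] and [KO], and their monotonicity is exploited in [KO].

The simplification is in the estimates. The proof in [K3], with its lemmas from [K1, K2], uses the Beurling–Nevanlinna theorem and harmonic measure bounds for four auxiliary arcs. It compares the derivatives of both maps with diameters and distances of the images of these arcs. None of this is needed here.

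1. We choose a rational kernel. The whole lower bound, and with it injectivity, then follows from **one residue** (Lemma 3).
2. The upper bound follows from the **minimum modulus principle** and Koebe's distortion theorem (Lemmas 4 and 5).
3. For a polygon, **linear interpolation** of the same map gives the piecewise affine extension (Section 3). This replaces the construction of [DP].

To my knowledge the linear bound in Theorem 1(b) is new. Theorem 2 also improves Kovalev's bounds on the disc to $\ell/4100$ and $30L$.

### Standard facts

Besides elementary complex analysis, we use the following. For (F1) and (F2) see [P, Chapters 1 and 2].

**(F1)** (Riemann, Carathéodory.) For every Jordan domain $\Omega$ there is a homeomorphism $\varphi:\overline{\mathbb D}\to\overline\Omega$ that is conformal in $\mathbb D$.

**(F2)** (Koebe.) Such a map satisfies
$$\Big|(1-|z|^2)\frac{\varphi''(z)}{\varphi'(z)}-2\bar z\Big|\le4,\qquad |\varphi'(z)|\ge\frac{1-|z|}{(1+|z|)^3}\,|\varphi'(0)|.$$
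With $\rho(z)=(1-|z|^2)|\varphi'(z)|$, the first inequality reads $|\nabla\log\rho|\le4/(1-|z|^2)$.

**(F3)** The image of a closed Jordan domain under a continuous injection into the plane is the closed Jordan domain bounded by the image of its boundary.

**(F4)** Adding an $\varepsilon$-Lipschitz map to a given map changes its lower and upper Lipschitz bounds by at most $\varepsilon$.

## 2. Proof of Theorem 2

### 2.1. Normalization

After a reflection of the target, we may assume that $f$ is positively oriented. Take $\varphi$ as in (F1). There is an increasing homeomorphism $\psi:\mathbb R\to\mathbb R$ with
$$f(e^{i\psi(t)})=\varphi(e^{it}),\qquad\psi(t+2\pi)=\psi(t)+2\pi .$$
Call $\psi(b)-\psi(a)$ the *mass* of the interval $[a,b]$, and of the corresponding arc of $\mathbb T$.

The four points $\varphi^{-1}(f(i^j))$, $j=0,1,2,3$, cut $\mathbb T$ into four arcs of mass $\pi/2$. The two hyperbolic geodesics joining opposite points cross. Precomposing $\varphi$ with an automorphism of $\mathbb D$, we arrange that they cross at $0$, so that they are diameters. Every closed semicircle then contains one of the four arcs. Hence
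$$\text{every semicircle has mass between }\pi/2\text{ and }3\pi/2. \tag{1}$$
It follows that
$$|\psi(t+h)-\psi(t)-h|\le 3\pi/2\qquad(t,h\in\mathbb R). \tag{2}$$
Indeed, the left side is $2\pi$-periodic in $h$, and (1) gives the bound both for $0\le h\le\pi$ and for $\pi\le h\le2\pi$.

### 2.2. The extension

Put
$$k(s)=\frac{16}{\pi}\,\frac{s^2}{(1+s^2)^4},\qquad K(s)=k(s)\begin{pmatrix}1&s\\ s&s^2\end{pmatrix}.$$
The matrix $K(s)$ is positive semidefinite. The substitution $s=\tan\theta$ gives
$$\int_{\mathbb R}K(s)\,ds=I,\qquad\int_0^\infty s\,k(s)\,ds=\frac4{3\pi}.$$

Throughout, $\zeta=x+iy$ with $y>0$, and $z=e^{i\zeta}$. Define
$$\Psi(\zeta)=\int_{\mathbb R}\psi(x+sy)\,(1+is)\,k(s)\,ds. \tag{3}$$
If $\psi$ is the identity, then so is $\Psi$. In general, $\Psi(\zeta+2\pi)=\Psi(\zeta)+2\pi$, and $\Psi$ extends continuously to $\mathbb R$ with boundary values $\psi$. Moreover,
$$\operatorname{Im}\Psi(\zeta)=\int_0^\infty\big(\psi(x+sy)-\psi(x-sy)\big)\,s\,k(s)\,ds.$$
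By (2), therefore,
$$\operatorname{Im}\Psi(\zeta)>0,\qquad|\operatorname{Im}\Psi(\zeta)-y|\le\frac{3\pi}2\cdot\frac4{3\pi}=2. \tag{4}$$

Substitute $t=x+sy$ in (3) and differentiate the kernel. This shows that $\Psi$ is $C^\infty$ for $y>0$, and that
$$D\Psi(\zeta)=-\frac1y\int_{\mathbb R}K'(s)\,\psi(x+sy)\,ds=\frac1y\int_{\mathbb R}K(s)\,d_s\psi(x+sy). \tag{5}$$
The last integral is a Stieltjes integral in $s$. In particular, $D\Psi$ is symmetric and positive semidefinite.

Apart from a small change near $\varphi(0)$, the required map will be
$$g=G\circ\varphi^{-1},\qquad\text{where}\quad G(e^{i\zeta})=e^{i\Psi(\zeta)},\quad G(0)=0.$$
We must compare the eigenvalues of $D\Psi(\zeta)$ with $|\varphi'(z)|$.

### 2.3. The lower bound

**Lemma 3.** *Both eigenvalues of $D\Psi(\zeta)$ are at least $|\varphi'(z)|/(4\Lambda)$.*

*Proof.* Fix a unit vector $\nu=(\nu_1,\nu_2)\in\mathbb R^2$. For $\operatorname{Im}s\ge0$ put
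$$F(s)=\varphi(e^{i(x+sy)})-\varphi(0),\qquad R(s)=\frac{16}{\pi}\,\frac{s^2(\nu_1+\nu_2s)^2}{(s-i)(s+i)^7}\,e^{-isy}.$$
On the real line, $|R(s)|=\langle K(s)\nu,\nu\rangle$. Since $f$ is $\Lambda$-Lipschitz, we also have $|dF(s)|\le\Lambda\,d_s\psi(x+sy)$ there. So (5) gives
$$\Lambda y\,\langle D\Psi(\zeta)\nu,\nu\rangle\ge\Big|\int_{\mathbb R}R\,dF\Big|=\Big|\int_{\mathbb R}R'F\,ds\Big|.$$

The function $e^{-isy}F(s)$ is bounded for $\operatorname{Im}s\ge0$, so $R'F=O(|s|^{-4})$ at infinity in this half-plane. Its only pole there is at $i$. Since $(RF)'$ has no residue, the residues of $R'F$ and $RF'$ at $i$ are opposite. Finally, $|F'(i)|=ye^{-y}|\varphi'(z)|$. By the residue theorem, the last integral has modulus
$$2\pi\cdot\frac{16}{\pi}\cdot\frac{|\nu_1+i\nu_2|^2}{2^7}\,e^{y}\,|F'(i)|=\frac{y\,|\varphi'(z)|}{4}.\qquad\square$$

### 2.4. The upper bound

**Lemma 4.** *Through each $a\in\mathbb D$ passes a hyperbolic geodesic whose endpoints cut $\mathbb T$ into two arcs, one of which has mass at most $2\rho(a)/\ell$. Both arcs have length at least $\pi\frac{1-|a|}{1+|a|}$.*

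*Proof.* Let $T(\xi)=(\xi+a)/(1+\bar a\xi)$. The function
$$\xi\longmapsto\frac{\varphi(T(\xi))-\varphi(T(-\xi))}{\xi}$$
is holomorphic in $\mathbb D$ and continuous on $\overline{\mathbb D}$. Its modulus at $0$ is $2\rho(a)$, and it has no zeros because $\varphi$ is injective. By the minimum modulus principle, some $\xi\in\mathbb T$ satisfies
$$|\varphi(T(\xi))-\varphi(T(-\xi))|\le2\rho(a).$$
By the hypothesis on $f$, the left side is at least $\ell$ times the smaller mass of the two arcs with endpoints $T(\pm\xi)$. These arcs are images of semicircles under $T$, and $|T'|\ge\frac{1-|a|}{1+|a|}$ on $\mathbb T$. $\square$

**Lemma 5.** *Both eigenvalues of $D\Psi(\zeta)$ are at most $350\,|\varphi'(z)|/\ell$.*

*Proof.* Let $\mu(h)$ be the mass of $[x-h,x+h]$. We first show that
$$\mu(h)\le131\,\frac{h^2}{y}\,\frac{|\varphi'(z)|}{\ell}\qquad\text{for }h\ge y/2. \tag{6}$$
We use the concavity of $\tanh$ on $[0,\infty)$ and the bound $\tanh1>3/4$.

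*Case $h\le1$.* By (1), $\mu(h)\le3\pi/2$. Let $x'$ divide $[x-h,x+h]$ into two parts of equal mass, and apply Lemma 4 at $a=e^{i(x'+2ih)}$.

The shorter of the two closed arcs contains $a/|a|=e^{ix'}$ and has length at least $\pi\tanh h>2h$. It therefore contains one of the two parts, so its mass is at least $\mu(h)/2$. By (1), the longer arc has mass at least $\pi/2\ge\mu(h)/3$. Thus Lemma 4 gives
$$\mu(h)\le6\rho(a)/\ell.$$

By (F2), the gradient of $\zeta\mapsto\log\rho(e^{i\zeta})$ has norm at most $2/\sinh y\le2/y$. Integrate this bound from $x+iy$ up to $x+2ih$, and then horizontally to $x'+2ih$. This gives
$$\rho(a)\le e\,(2h/y)^2\rho(z).$$
Since $\rho(z)\le2y|\varphi'(z)|$ and $48e<131$, we obtain (6).

*Case $h\ge1$.* Lemma 4 at $a=0$, together with (1), gives $|\varphi'(0)|\ge\pi\ell/4$. By (F2),
$$|\varphi'(z)|\ge\frac{\pi\ell}{16}\tanh\frac y2\ge\frac{\pi\ell}{16}\cdot\frac{y}{2h}\tanh h\ge\frac{\ell y}{14h}.$$
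By (2), $\mu(h)\le2h+3\pi/2\le7h$. So (6) holds, even with $98$ in place of $131$.

Now let $W(s)=\operatorname{tr}K(s)=\frac{16}\pi s^2(1+s^2)^{-3}$. This even function increases on $[0,1/\sqrt2]$ and decreases on $[1/\sqrt2,\infty)$. By (5) and (6),
$$\operatorname{tr}D\Psi(\zeta)=-\frac1y\int_0^\infty W'(s)\,\mu(sy)\,ds\le\frac{131\,|\varphi'(z)|}{\ell}\int_{1/\sqrt2}^\infty s^2\,|W'(s)|\,ds.$$
The last integral equals
$$\frac{16}\pi\int_{1/2}^\infty\frac{t(2t-1)}{(1+t)^4}\,dt=\frac{16}{\pi}\cdot\frac{14}{27}<2.65,$$
and $131\cdot2.65<350$. $\square$

### 2.5. Conclusion

**The map $g$ is a homeomorphism.** By Lemma 3, $\langle\Psi(\zeta')-\Psi(\zeta),\zeta'-\zeta\rangle>0$ for distinct points of the upper half-plane. So $\Psi$ is injective there. By (4) and the periodicity relation, $G$ is a continuous injection of $\overline{\mathbb D}$ into itself that maps $\mathbb T$ onto $\mathbb T$. It is onto by (F3). Hence $g:\overline\Omega\to\overline{\mathbb D}$ is a homeomorphism extending $f^{-1}$.

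**Derivative bounds.** Identify each complex number with the real matrix of multiplication by it. For $z\neq0$, the chain rule gives
$$Dg(\varphi(z))=\big(iG(z)\big)\;D\Psi(\zeta)\;\big(iz\varphi'(z)\big)^{-1}. \tag{7}$$
By (4), $e^{-2}\le|G(z)/z|\le e^2$. Lemmas 3 and 5 therefore yield
$$\|(Dg)^{-1}\|\le4e^2\Lambda,\qquad\|Dg\|\le350e^2/\ell. \tag{8}$$

To treat $z=0$, write $\psi(t)=t+c+\eta'(t)$, with $c$ constant and $\eta$ periodic and $C^1$. From (3) and (5),
$$\Psi(\zeta)-\zeta-c=-\frac1y\int_{\mathbb R}\eta(x+sy)\,\big((1+is)k(s)\big)'\,ds,$$
$$D\Psi(\zeta)-I=-\frac1y\int_{\mathbb R}\eta'(x+sy)\,K'(s)\,ds.$$
Both are $O(1/y)$ uniformly in $x$, so $DG(z)\to e^{ic}$ as $z\to0$. Thus $g$ is $C^1$, and (8) holds, in all of $\Omega$.

**Global bounds.** Since $\mathbb D$ is convex, $g^{-1}$ is $4e^2\Lambda$-Lipschitz.

Next let $w,w'\in\overline\Omega$. If the segment $[w,w']$ lies in $\Omega$, integrate (8) along it. Otherwise let $p$ and $p'$ be its first and last points on $\partial\Omega$. Integrate (8) along $[w,p)$ and $(p',w']$, and use $|g(p)-g(p')|\le|p-p'|/\ell$. In both cases,
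$$|g(w)-g(w')|\le350e^2\,|w-w'|/\ell.$$

**Smoothness.** The map $g$ is $C^\infty$ in $\Omega$, except possibly at $w_0=\varphi(0)$. Let $g_*$ be its affine tangent map at $w_0$. Let $\chi$ be a smooth compactly supported function equal to $1$ near $0$, and add to $g$ the map
$$\chi\big((w-w_0)/\delta\big)\,\big(g_*(w)-g(w)\big).$$
For small $\delta$, the sum is $C^\infty$ in $\Omega$ and equals $g$ near $\partial\Omega$. Since $g$ is $C^1$, the Lipschitz constant of the added map tends to $0$ with $\delta$. As $4e^2<30$ and $350e^2<2600$, facts (F4) and (F3) complete the proof of Theorem 2. $\square$

## 3. Polygons

Suppose now that $E\subset\mathbb T$ is finite and that $f(e^{it})$ is affine in $t$ on each arc of $\mathbb T\setminus E$. Then $\Omega$ is a polygon. We call all points of $f(E)$ *vertices*, even those where the angle is $\pi$. Let $g$ be the map constructed above.

**Lemma 6.** *The derivative $Dg$ extends continuously to $\overline\Omega\setminus f(E)$. Near a vertex $P$, the function $(r,\theta)\mapsto Dg(P+re^{i\theta})$ extends continuously to $r=0$, with $\theta$ ranging over the closed interior angle.*

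*Proof.* We may again assume that $f$ is positively oriented. Put $\Phi(\zeta)=\varphi(e^{i\zeta})$. Let $P=\Phi(t_0)$ be any boundary point, with interior angle $\alpha\pi$, where $0<\alpha<2$. To simplify notation, take $t_0=0$. Schwarz reflection, applied to $(\Phi-P)^{1/\alpha}$, gives
$$\Phi(\zeta)-P=\zeta^\alpha b(\zeta),\qquad\Phi'(\zeta)=\zeta^{\alpha-1}\big(\alpha b(0)+o(1)\big), \tag{9}$$
where $b$ is holomorphic near $0$ and $b(0)\ne0$.

On each open side, $\psi'$ equals $|\Phi'|$ divided by the constant speed of $f$. Thus the monotone function $\psi$ is $C^1$ off a discrete set, and (5) becomes $D\Psi=\mathcal A\psi'$, where
$$\mathcal Am(\zeta)=\frac1y\int_{\mathbb R}K\Big(\frac{t-x}y\Big)\,m(t)\,dt .$$
The kernel of $\mathcal A$ is positive semidefinite, has integral $I$, and has norm at most $\frac{16}{\pi}y^3|t-x|^{-4}$. Suppose that $\int|m(t)|(1+t^4)^{-1}dt<\infty$. As $\zeta$ tends to a real point $t_1$, the contribution of $|t-t_1|\ge\delta$ is $O(y^3)$ for each fixed $\delta>0$. Hence
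$$\mathcal Am(\zeta)\to m(t_1)\,I\quad\text{as }\zeta\to t_1,\quad\text{if $m$ is continuous at }t_1. \tag{10}$$
If $P$ is not a vertex, then $\alpha=1$, and (7), (9) and (10) show that $Dg$ has a limit at $P$.

Let $P$ be a vertex. Then $\psi'(t)/m(t)\to1$ as $t\to0$, where $m(t)=c_\pm|t|^{\alpha-1}$ for $\pm t>0$, with suitable constants $c_\pm>0$. The function $\mathcal Am$ is homogeneous of degree $\alpha-1$. By (10), it extends continuously to the closed half-plane minus $0$.

Given $\varepsilon>0$, choose $\delta$ such that $|\psi'-m|\le\varepsilon m$ for $0<|t|<\delta$. Then
$$\|\mathcal A\psi'-\mathcal Am\|\le\varepsilon\operatorname{tr}\mathcal Am+O(y^3)\qquad\text{as }\zeta\to0.$$
Consequently $D\Psi(\zeta)=\mathcal Am(\zeta)+o(|\zeta|^{\alpha-1})$.

In (7) we have $iz\varphi'(z)=\Phi'(\zeta)$, so the powers of $|\zeta|$ cancel. We get
$$Dg(\Phi(\zeta))=B(\arg\zeta)+o(1),$$
with $B$ continuous on $[0,\pi]$. By (9), $\arg(\Phi(\zeta)-P)=\alpha\arg\zeta+\arg b(0)+o(1)$. The claim follows. $\square$

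We need the maximum angle estimate familiar from finite elements. Suppose that the derivative of a map $H$ oscillates by at most $\varepsilon$ on a triangle, one of whose angles is $\theta$. Let $\tilde H$ be the affine map that agrees with $H$ at the three corners. Then, on the triangle,
$$\|D\tilde H-DH\|\le2\varepsilon/\sin\theta. \tag{11}$$
Indeed, let $\nu_1,\nu_2$ be unit vectors along the two sides forming that angle. Then $(D\tilde H)\nu_j$ is the mean of $(DH)\nu_j$ along the corresponding side, so $|(D\tilde H-DH)\nu_j|\le\varepsilon$. Every unit vector is a combination of $\nu_1,\nu_2$ with coefficients of modulus at most $1/\sin\theta$.

Let $E_n\supset E$ be the set of points that divide each arc of $\mathbb T\setminus E$ into $2n$ equal parts.

**Lemma 7.** *There are piecewise affine maps $g_n:\overline\Omega\to\mathbb C$ with $\operatorname{Lip}(g_n-g)\to0$. They equal $f^{-1}$ on $f(E_n)$, and are affine on each boundary segment between consecutive points of $f(E_n)$.*

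*Proof.* Triangulate $\overline\Omega$ with vertex set $f(E)$, and take the barycentric subdivision. Each resulting triangle $PXY$ contains exactly one point $P$ of $f(E)$. Parametrize it by
$$(\sigma,\tau)\longmapsto P+\sigma\big((1-\tau)X+\tau Y-P\big),\qquad(\sigma,\tau)\in[0,1]^2 .$$
By Lemma 6, $Dg$ extends to a continuous function of $(\sigma,\tau)$ on $[0,1]^2$, and this function is uniformly continuous.

Cut $PXY$ along the segments $\sigma=j/n$ and $\tau=j/n$, for $0<j<n$. Then cut each resulting trapezoid along a diagonal. Each side of $PXY$ is divided into $n$ equal parts, so the pieces form a triangulation of $\overline\Omega$. Its boundary vertices are the points of $f(E_n)$. Let $g_n$ be the piecewise affine interpolant of $g$ on this triangulation.

The oscillation of $Dg$ on the small triangles, with $P$ omitted, tends to $0$ uniformly. Each small triangle has one side parallel to $XY$ and one side on a ray from $P$ through a point of $XY$. The angle between these sides is bounded away from $0$ and $\pi$, independently of $n$. By (11), $\|Dg_n-Dg\|_\infty\to0$.

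Any two points of the closed simple polygon $\overline\Omega$ can be joined in it by a polygonal path of length at most $C_\Omega$ times their distance. Hence $\operatorname{Lip}(g_n-g)\to0$. $\square$

The shape of $\Omega$ affects only how large $n$ must be. It does not enter the final constant.

## 4. Proof of Theorem 1

**(a)** Let $\gamma:\mathbb T\to\partial Q$ be a parametrization with constant speed $\lambda=2/\pi$. Distance along $\partial Q$ is at most twice Euclidean distance. So Theorem 2 applies to $\gamma$ with $(\ell,\Lambda)=(\lambda/2,\lambda)$, and to $u\circ\gamma$ with $(\ell,\Lambda)=(\lambda/(2L),\lambda L)$. Call the resulting maps $g$ and $\hat g$, and put
$$v=\hat g^{-1}\circ g .$$
Then $v=u$ on $\partial Q$. Both $v$ and $v^{-1}$ have Lipschitz constant at most
$$30\cdot2600\cdot2L=156000\,L.$$
The maps $g$ and $\hat g$ are smooth and bi-Lipschitz in the interiors of their domains, so they are diffeomorphisms there. Hence so is $v$.

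**(b)** Choose a finite set $E$ such that $\gamma(E)$ contains the corners of $Q$ and the break points of $u$. Apply Lemma 7 to $\gamma$ and to $u\circ\gamma$ with this same $E$, obtaining $g_n$ and $\hat g_n$. By (F4), these maps are injective for large $n$, and they satisfy the bounds of Theorem 2 up to errors tending to $0$.

On $\partial Q$ we have $g_n=\hat g_n\circ u$, since both sides agree on $\gamma(E_n)$ and are affine in between. By (F3), $g_n$ and $\hat g_n$ have the same image. Hence
$$v_n=\hat g_n^{-1}\circ g_n$$
is a piecewise affine extension of $u$ to $Q$. For large $n$ it is $160000\,L$-bi-Lipschitz.

**(c)** We interpolate the map $v$ from (a) on a Whitney-type grid. Fix $\varepsilon>0$. For $p$ in the interior of $Q$, let $r(p)$ be the largest radius of an open disc about $p$ that lies in $Q$ and on which $Dv$ oscillates by at most $\varepsilon$. Put $r=0$ on $\partial Q$. Then $r$ is $1$-Lipschitz, and positive in the interior.

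The maximal dyadic subsquares $S$ of $Q$ with $2\operatorname{diam}S\le\min_Sr$ tile the interior. By maximality, $r\le6\operatorname{diam}S$ on $S$. So the tiling is locally finite, and touching squares have side ratio at most $2$.

Join the centre of each square to all vertices of the tiling on its boundary. This gives a triangulation by right triangles. By (11), the interpolant $\tilde v$ of $v$ satisfies $\operatorname{Lip}(\tilde v-v)\le2\varepsilon$. It extends continuously by $u$ to $\partial Q$, because the squares shrink near the boundary. For small $\varepsilon$, (F4) completes the proof. $\square$

## References

[BA] A. Beurling and L. Ahlfors, *The boundary correspondence under quasiconformal mappings*, Acta Math. 96 (1956), 125–142.

[DP] S. Daneri and A. Pratelli, *A planar bi-Lipschitz extension theorem*, Adv. Calc. Var. 8 (2015), 221–266; arXiv:1110.6124.

[FKP] R. Fefferman, C. Kenig and J. Pipher, *The theory of weights and the Dirichlet problem for elliptic equations*, Ann. of Math. 134 (1991), 65–124.

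[K1] L. V. Kovalev, *Sharp distortion growth for bilipschitz extension of planar maps*, Conform. Geom. Dyn. 16 (2012), 124–131; arXiv:1203.3443.

[K2] L. V. Kovalev, *Symmetrization and extension of planar bi-Lipschitz maps*, Ann. Acad. Sci. Fenn. Math. 43 (2018), 541–556; arXiv:1706.00102.

[K3] L. V. Kovalev, *Optimal extension of Lipschitz embeddings in the plane*, Bull. London Math. Soc. 51 (2019), 622–632; arXiv:1808.04830.

[KO] L. V. Kovalev and J. Onninen, *An $N$-dimensional version of the Beurling–Ahlfors extension*, Ann. Acad. Sci. Fenn. Math. 36 (2011), 321–329; arXiv:0904.3090.

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[T1] P. Tukia, *The planar Schönflies theorem for Lipschitz maps*, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980), 49–72.

[T2] P. Tukia, *Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane*, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981), 89–94.
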